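\documentclass{report}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\hS}{\hat{\mathbf{S}}}
\begin{document}

\begin{center}
{\large\bf Classification of the integrable inhomogeneous Myrzakulov I equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract}\\
By analysing Lax pairs of arbitrary differential order and matrix size, we classify the integrable members of a class of inhomogeneous Myrzakulov I equations with ten arbitrary coefficient functions of $x,y,t$. They form exactly two families, each depending on arbitrary functions of two variables. We decide which of them are the homogeneous equation in other variables. A Darboux transformation and the geometrical equivalent counterpart are derived for both families.}
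\end{minipage}
\end{center}

\section*{1. Introduction}

A unit spin field on a uniform isotropic chain obeys the Heisenberg ferromagnet (HF) equation
\begin{equation}
\bS_t=\bS\times\bS_{xx},
\end{equation}
which is solvable by inverse scattering [1]. Balakrishnan [2] showed that the inhomogeneous chain
\begin{equation}
\bS_t=(f\,\bS\times\bS_x)_x+h\,\bS_x \label{Bal}
\end{equation}
remains integrable when $f$ and $h$ are linear in $x$.

In 2+1 dimensions the HF equation extends to the Myrzakulov I (M-I) equation [3],
\begin{equation}
\bS_t=(\bS\times\bS_y+u\bS)_x,\qquad u_x=-\bS\cdot(\bS_x\times\bS_y), \label{MI}
\end{equation}
which is also a reduction of the anti-self-dual Yang--Mills equations (see [4]). Using the prolongation method of Morris [5], Zhang, Deng, Zhao and Wu [6] found that a term $(\mu_3x+\nu_3)\bS_x$ may be added to the first equation of (\ref{MI}). They asked whether more general integrable inhomogeneous extensions exist. Esmakhanova, Nugmanova, Zhao and Wu [7] then obtained, after a scaling of $y$,
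\begin{equation}
\bS_t=\{\bS\times(\bS_y+f\bS_x)+u\bS\}_x+h\bS_x,\qquad u_x=-\bS\cdot(\bS_x\times\bS_y), \label{LM}
\end{equation}
with $f=\mu_1(t)x+\nu_1(t)$ and $h=\mu_2(t)x+\nu_2(t)$. This is the most general extension known to us. Both papers exhibit a particular solution of the prolongation equations, and so give sufficient conditions only.

Linear problems with an extra variable $y$, with coefficients linear in $x$, or with a variable spectral parameter go back to Calogero and Degasperis [8] and to Burtsev, Zakharov and Mikhailov [9]. Lax pairs in which the spectral parameter follows the geodesics of a projective structure were used by Dunajski and West [10] and Calderbank [11] to classify anti-self-dual conformal structures with a null symmetry. The Lax pairs found below are of that general type, and our two families parallel their non-twisting and twisting cases.

The aim of this paper is to answer the question of Ref.[6] by necessary and sufficient conditions. We allow ten arbitrary coefficient functions of $x,y,t$, and Lax matrices of any size that depend on any number of derivatives of the fields. Exactly two families are integrable. The first is (\ref{LM}) with $\mu_i,\nu_i$ arbitrary functions of both $y$ and $t$. The second is of a different kind, and its simplest member is
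\begin{equation}
\bS_t=\{\bS\times(\bS_y+x\bS_t)+u\bS\}_x,\qquad u_x=-\bS\cdot\big(\bS_x\times(\bS_y+x\bS_t)\big). \label{simple}
\end{equation}
We also show that the equation of Ref.[6] is (\ref{MI}) in other variables, whereas generic members of the first family and all members of the second cannot be transformed into any equation of Refs.[6,7].

\section*{2. Lax pairs of the inhomogeneous M-I equation}

To introduce a general inhomogeneity, we replace the coordinate derivatives in (\ref{MI}) by vector fields. Let $X=\partial_x$, let $Y,Z,W$ be vector fields on $(x,y,t)$-space, and let $\epsilon$ be a function. We consider
\begin{equation}
Z\bS=\bS\times(XY\bS+W\bS)+\epsilon u\,X\bS,\qquad Xu=-\bS\cdot(X\bS\times Y\bS), \label{gen}
\end{equation}
where $\bS\cdot\bS=1$. The ten coefficients are real analytic, $X,Y,Z$ are linearly independent, and $\epsilon\ne0$. Equation (\ref{MI}) is the case $Y=\partial_y$, $Z=\partial_t$, $W=0$, $\epsilon=1$. The classification is local. We shrink the domain when necessary, so that a coefficient which does not vanish identically has no zeros.

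Let $M$ be a nonzero real analytic vector field on the $(y,t)$-plane. A \emph{Lax pair with slope $M$} is a system
\begin{equation}
\xi_x=F\xi,\qquad M\xi=G\xi \label{lax}
\end{equation}
such that $MF-XG+[F,G]=0$ on solutions of (\ref{gen}). Here $F$ and $G$ are complex square matrices of any size. They depend analytically on $x,y,t,\bS,u$ and on finitely many derivatives of $\bS$ and $u$. The pair is \emph{trivial} if locally $F=(XT)T^{-1}$ and $G=(MT)T^{-1}$ for a matrix $T$ of the same kind.

The slope is \emph{admissible} if both $X,Y,M$ and $X,Z,M$ are linearly independent. This excludes at most two directions of $M$. We call (\ref{gen}) \emph{integrable} if it has nontrivial Lax pairs for three admissible, pairwise non-parallel slopes. This is a weak requirement. In Refs.[3,6,7] the slope is $\partial_t\pm\lambda\partial_y$, where $\lambda$ is the spectral parameter, so there are infinitely many.

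We now fix one admissible slope and determine when a nontrivial pair exists.

\medskip\noindent{\it Step 1. A first-order form.}
Choose coordinates $\eta,\tau$ on the $(y,t)$-plane with $M=\partial_\tau$, and write
\[
Z=z_1X-\lambda Y+z_3M,\qquad W=w_1X+w_2Y+w_3M .
\]
Our assumptions give $\lambda\neq0$ and $z_3\ne0$. Put
\[
\bN=\bS\times Y\bS+u\bS ,
\]
and let $\hat\bv$ denote the $3\times3$ matrix of the cross product with $\bv$. Since $\bS_x\times Y\bS$ is parallel to $\bS$, equation (\ref{gen}) is equivalent to
\begin{equation}
Y\bS=-\bS\times\bN,\qquad \bN_x=K\bN+B\bS_\tau+(z_1-w_1\hS)\bS_x, \label{first}
\end{equation}
where
\[
K=K_0+(1-\epsilon)\bS_x\bS^T,\quad K_0=\lambda\hS-w_2(I-\bS\bS^T),\quad B=z_3I-w_3\hS .
\]
Let $a=Y\eta$ and $V=Y/a$. Since $V\eta=1$ and $X\eta=M\eta=0$, the commutators of $V$ with $X$ and $M$ are combinations of $X$ and $M$. We write $[X,V]=\chi M+\chi_1X$.

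System (\ref{first}) is solved for $\bS_\eta$ and $\bN_x$, and has no integrability conditions. Hence $x,\eta,\tau$ and
\[
\bS_{ij}=X^iM^j\bS,\qquad \bN_{jk}=M^jV^k\bN\qquad(i,j,k\ge0)
\]
are free coordinates on the jets of solutions, if two independent components of each $\bS_{ij}$ are taken. Let $\mathcal F$ be the field of germs of meromorphic functions of finitely many of these coordinates.

We give $\bS_{ij}$ \emph{weight} $j$ and \emph{level} $-1$, and we give $\bN_{jk}$ weight $j+k+1$ and level $k$. The weight or level of a function is the largest one among its arguments. By induction from (\ref{first}) and the commutators, $X$ raises neither weight nor level, $M$ does not raise the level, and in all other cases the increase is at most one. Applying $V^k$ to the second equation of (\ref{first}) gives
\begin{equation}
X\bN_{0k}=K\bN_{0k}+(\mbox{terms of level}<k). \label{level}
\end{equation}
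Next fix $m\ge0$ and put $\br_k=\bN_{m-k,k}$. Applying $M^{m-k}V^k$ and using $V\bS=-a^{-1}\hS\bN$, we obtain, up to terms of weight at most $m$,
\begin{equation}
X\br_0\equiv K\br_0+B\bS_{0,m+1},\qquad X\br_k\equiv K\br_k+B_k\br_{k-1}\quad(1\le k\le m), \label{chain}
\end{equation}
where $B_k=k\chi I-a^{-1}B\hS$. The term $k\chi$ comes from moving $X$ past $V^k$. Both $B$ and $B_k$ preserve the line through $\bS$ and the tangent plane $\bS^\perp$. On that plane they are invertible, with determinants $z_3^2+w_3^2$ and $(k\chi-w_3/a)^2+(z_3/a)^2$.

\medskip\noindent{\it Step 2. A bound on the weight.}
Suppose that a list $\varphi$ of elements of $\mathcal F$ satisfies
\begin{equation}
X\varphi=R(\varphi)+R_0. \label{ode}
\end{equation}
Here $R$ is polynomial in $\varphi,\bS,\bS_x$ with coefficients depending on $x,\eta,\tau$, and $R_0$ has weight at most $d\ge0$. Suppose also that either $R$ is linear in $\varphi$ or $R_0=0$. We show that \emph{$\varphi$ has weight at most $d$}.

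Assume that its weight is $m+1>d$. Then $\varphi$ contains no $\bS_{i,m+1}$. Indeed, for the largest such $i$ the term with $\bS_{i+1,m+1}$ in $X\varphi$ could not cancel, by (\ref{chain}). Write the gradients of the entries of $\varphi$ with respect to $\br_k$ as
\[
\boldsymbol\phi_k=c_k\bS+\bp_k,\qquad \bp_k\perp\bS,\qquad \boldsymbol\phi_{m+1}=0 .
\]
The Jacobian $R'=\partial R/\partial\varphi$ acts on the suppressed index of the list. Differentiating (\ref{ode}) with respect to $\bS_{0,m+1}$ gives $\bp_0=0$. Differentiating with respect to $\br_k$ gives
\[
X\boldsymbol\phi_k+K^T\boldsymbol\phi_k+B_{k+1}^T\boldsymbol\phi_{k+1}=R'\boldsymbol\phi_k .
\]
The normal and tangential parts of this equation are
\begin{eqnarray}
Xc_k&=&R'c_k+\epsilon\,\bS_x\cdot\bp_k-(k+1)\chi c_{k+1},\label{nor}\\
B_{k+1}^T\bp_{k+1}&=&-(X\bp_k)^\perp-c_k\bS_x+(R'+\lambda\hS+w_2)\bp_k. \label{tan}
\end{eqnarray}
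If all $c_k$ vanished, all $\bp_k$ would vanish too, contrary to the choice of $m$. Let $l$ be the least index with $c_l\ne0$. Then $\bp_0=\dots=\bp_l=0$.

Let $L_i$ be the field generated, over the functions of $x,\eta,\tau$, by the components of
\[
c_0,\dots,c_{l+i},\qquad \bS,\ X\bS,\ \dots,\ X^i\bS,
\]
and also by $\varphi$ when $R_0=0$. The entries of $R'$ lie in $L_1$. Equations (\ref{nor}) and (\ref{tan}) give, by induction on $i=1,\dots,m+1-l$,
\[
XL_{i-1}\subset L_i,\qquad
\bp_{l+i}=(-1)^ic_l\,(B_{l+i}^T)^{-1}\cdots(B_{l+1}^T)^{-1}(X^i\bS)^\perp+\bq_i ,
\]
where $\bq_i$ has entries in $L_{i-1}$. Take $i=m+1-l$. Then $\bp_{l+i}=0$ and $c_{l+i}=0$. The normal component of $X^i\bS$ always lies in $L_{i-1}$, and now so does the tangential one. Thus $L_i=L_{i-1}$, and this finitely generated field is closed under $X$. It therefore contains every $X^j\bS$. This is impossible, because these supply infinitely many algebraically independent elements. The bound is proved.

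If $R_0$ depends only on $x,\eta,\tau,\bS,\bS_x$, we can say more: \emph{$\varphi$ depends only on $x,\eta,\tau,\bS$}. Indeed, $\varphi$ has weight zero, and if it contained an $x$-derivative of $\bS$, the highest derivative in $X\varphi$ could not cancel.

\medskip\noindent{\it Step 3. Irreducibility.}
We show that \emph{no subspace $U\subset\mathcal F^3$ other than $0$ and $\mathcal F^3$ is invariant under $X-K$}.

The entries of the reduced echelon basis of an invariant subspace satisfy a Riccati system of the form (\ref{ode}) with $R_0=0$. By Step 2 they depend only on $x,\eta,\tau,\bS$. Since $\bq=\bS_x$ is an arbitrary tangent vector, $U$ is invariant under both $\partial_x-K_0$, with $\partial_x$ taken at fixed $\bS$, and the connection on the sphere
\[
\nabla_{\bq}\bv=\partial_{\bq}\bv-(1-\epsilon)(\bS\cdot\bv)\bq .
\]
The curvature of $\nabla$ is $(1-\epsilon)\,d\bS\wedge d\bS^T$, which is proportional to $\hS$.

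If $\epsilon\ne1$, it follows that $U$ is a sum of eigenlines of $\hS$. These are the line through $\bS$ and the two isotropic tangent lines. Now $\nabla_{\bq}\bS=\epsilon\bq$, and $\bS\cdot\nabla_{\bq}\bv=-\bq\cdot\bv$ for tangent $\bv$. Hence a nonzero $U$ contains $\bS$, and then the whole tangent plane.

If $\epsilon\equiv1$, then $U$ is independent of $\bS$. For a basis vector $\bv$, the relation $\partial_x\bv-K_0\bv\in U$ is polynomial in $\bS$, so it holds on the whole sphere. Subtracting the relations for $\bS$ and $-\bS$ gives $\bS\times\bv\in U$ for all $\bS$. Again $U$ is $0$ or $\mathcal F^3$.

\medskip\noindent{\it Step 4. From a Lax pair to the matrix $K$.}
We show that \emph{if a nontrivial pair exists, then some $3\times3$ matrix $\Gamma$ over $\mathcal F$ satisfies}
\begin{equation}
MK-X\Gamma+[K,\Gamma]=0. \label{iso}
\end{equation}
The first half of the argument adapts Marvan's characteristic element [12].

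Let $\delta$ be the exterior derivative at fixed $x,\eta,\tau$. It commutes with $X$ and $M$. The operators $\nabla_X=X-\mathrm{ad}\,F$ and $\nabla_M=M-\mathrm{ad}\,G$ commute, and applying $\delta$ to the zero-curvature condition gives $\nabla_M\delta F=\nabla_X\delta G$.

The operator $M$ raises the index $j$ of $\delta\bS_{ij}$ and $\delta\bN_{jk}$ by one. Looking at the largest $j$, we see that $\nabla_M$ is injective on forms of positive degree. Integration by parts then writes every one-form uniquely as $\nabla_M\theta$ plus a form containing only the $\delta\bS_{i0}$ and $\delta\bN_{0k}$. Decompose $\delta G=\nabla_M\theta+\omega$ in this way. Then
\begin{equation}
\nabla_X\omega=\nabla_M(\delta F-\nabla_X\theta). \label{om}
\end{equation}

Suppose that $\omega$ contains no $\delta\bN_{0k}$. Then $\nabla_X\omega$ contains only the $\delta\bS_{i0}$, so both sides of (\ref{om}) vanish. The term with the largest $i$ shows that $\omega=0$. Hence $\delta G=\nabla_M\theta$ and $\delta F=\nabla_X\theta$. Applying $\delta$ to the first relation gives $\nabla_M(\delta\theta-\theta\wedge\theta)=0$, so $\delta\theta=\theta\wedge\theta$. By the Frobenius theorem there is an invertible $T$, depending on finitely many coordinates, with $\delta T=\theta T$. After the gauge transformation by $T$ we have $\delta F=\delta G=0$. The pair then depends only on $x,\eta,\tau$, and is trivial.

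For a nontrivial pair, therefore, $\omega$ contains a term $\Lambda\,\delta\bN_{0k}$ with $k$ maximal and $\Lambda\ne0$. Here $\Lambda$ is a row of three matrices, that is, a linear map from $\mathcal F^3$ to matrices. Integration by parts preserves the level, so (\ref{level}) and (\ref{om}) give $\nabla_X\Lambda=-\Lambda K$. The maps $\Lambda_j=\nabla_M^j\Lambda$ consequently satisfy
\begin{equation}
\nabla_X\Lambda_j=-\sum_{i=0}^j\binom ji\Lambda_i\,M^{j-i}K . \label{leib}
\end{equation}
Consider $\Lambda_j$ modulo the images of $\Lambda_0,\dots,\Lambda_{j-1}$. By (\ref{leib}) its kernel is invariant under $X-K$, so by Step 3 this map is injective or zero. The target has finite dimension, so there is a first index $r\ge1$ for which it is zero. Then $\Lambda_r=\sum_{j<r}\Lambda_jC_j$ with $3\times3$ matrices $C_j$, and such expansions are unique. Apply $\nabla_X$ and compare the coefficients of $\Lambda_{r-1}$:
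\[
-C_{r-1}K-r\,MK=XC_{r-1}-KC_{r-1}.
\]
Thus $\Gamma=-C_{r-1}/r$ satisfies (\ref{iso}).

\medskip\noindent{\it Step 5. Conditions on the coefficients.}
Substituting $\Gamma=(1-\epsilon)\bS_\tau\bS^T+\Gamma_1$ removes $\bS_{x\tau}$ from (\ref{iso}) and leaves
\begin{equation}
X\Gamma_1-[K,\Gamma_1]=\Psi_0(\bS,\bS_x)+\Psi_1(\bS;\bS_\tau)+(1-\epsilon)(\bS_x\bS_\tau^T-\bS_\tau\bS_x^T). \label{G1}
\end{equation}
Here $\Psi_1$ is linear in $\bS_\tau$. When $\epsilon\equiv1$ it is
\[
\Psi_1(\bS;\bv)=\lambda\hat\bv+w_2(\bv\bS^T+\bS\bv^T).
\]
By Step 2, $\Gamma_1$ has weight at most one. It contains no $\bS_{i1}$, because $\bS_{i+1,1}$ could not cancel. Let $Q(\bv)$ be its derivative with respect to $\bN$ in the direction $\bv$. Differentiating (\ref{G1}) with respect to $\bN$ gives
\begin{equation}
(XQ)(\bv)+Q(K\bv)-[K,Q(\bv)]=0, \label{Q}
\end{equation}
so $Q$ depends only on $x,\eta,\tau,\bS$, again by Step 2. The terms of (\ref{G1}) containing $\bS_\tau$ give, for $\bv\perp\bS$,
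\[
Q(B\bv)=\Psi_1(\bS;\bv)+(1-\epsilon)(\bS_x\bv^T-\bv\bS_x^T).
\]
Only the last term contains $\bS_x$. Hence $\epsilon\equiv1$.

Now $K=K_0$ is free of $\bS_x$, and (\ref{Q}) shows that $Q$ is independent of $\bS$. The last identity is then polynomial in $\bS$, and its even and odd parts are
\[
z_3Q(\bv)=\lambda\hat\bv,\qquad -w_3Q(\bS\times\bv)=w_2(\bv\bS^T+\bS\bv^T).
\]
The first gives $Q(\bv)=b\hat\bv$ with $b=\lambda/z_3\neq0$. In the second, the left side is skew and the right side is symmetric, so $w_2=w_3=0$. Thus $K=\lambda\hS$, and (\ref{Q}) becomes $b_x=0$.

Put $\Gamma=b\hat\bN+\Gamma_0$. By (\ref{first}) and (\ref{iso}),
\[
X\Gamma_0-\lambda[\hS,\Gamma_0]=\lambda_\tau\hS-bz_1\hS_x+bw_1[\hS,\hS_x].
\]
By Step 2, $\Gamma_0$ depends only on $x,\eta,\tau,\bS$. Its differential on the sphere is therefore $-bz_1d\hS+bw_1[\hS,d\hS]$. The form $\bS\times d\bS$ is not closed, so $w_1=0$ and $\Gamma_0=-bz_1\hS+C(x,\eta,\tau)$. The remaining terms that are odd in $\bS$ give
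\[
\lambda[C,\hS]=(\lambda_\tau+b\,\partial_xz_1)\hS .
\]
So the derivation $\mathrm{ad}\,C$ acts on $so(3)$ as a scalar. Applying it to a nonzero commutator shows that this scalar is zero. Hence $\lambda_\tau+b\,\partial_xz_1=0$. Replacing $M$ by $M/b$ and setting $g=-z_1$, we arrive at
\begin{equation}
\epsilon=1,\qquad W=0,\qquad Z=\lambda(M-Y)-gX,\qquad M\lambda=g_x. \label{cond}
\end{equation}

Conversely, assume (\ref{cond}). Then (\ref{gen}) reads
\begin{equation}
Z\bS=\bN_x,\qquad Y\bS=-\bS\times\bN. \label{cons}
\end{equation}
For $F=\lambda\hS$ and $G=\hat\bN+g\hS$, the matrix $MF-XG+[F,G]$ corresponds to the vector
\begin{equation}
(M\lambda-g_x)\bS+(Z\bS-\bN_x)+\lambda(Y\bS+\bS\times\bN), \label{curv}
\end{equation}
which vanishes on solutions. This pair is nontrivial, since a column of $T$ would span a line invariant under $X-K$, contrary to Step 3. We have proved the following criterion.

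\medskip\noindent{\bf Theorem 1.} {\it Equation (\ref{gen}) has a nontrivial Lax pair with the admissible slope $M$ if and only if, after multiplying $M$ by a function of $y$ and $t$, conditions (\ref{cond}) hold for some functions $\lambda$ and $g$.}

\section*{3. The integrable inhomogeneous M-I equations}

By Theorem 1 we need only consider equations of the form (\ref{cons}). We call two of them \emph{equivalent} if one is carried into the other by an invertible change of $x,y,t$ together with $u'=Au+A_0$, where $A\ne0$ and $A_0$ are functions of $x,y,t$.

Let us describe these transformations. The equation for $u$ is the only constraint on the first jets of $(\bS,u)$, so the two such equations must be proportional. This gives $X'=\rho X$, $XA=XA_0=0$ and $Y'=AY+cX$ for some functions $\rho,c$. The difference of the suitably scaled spin equations contains $c\,\bS\times\bS_{xx}$, so $c=0$. The remaining terms determine $Z'$:
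\begin{equation}
X'=\rho X,\quad Y'=AY,\quad Z'=\rho(AZ+A_0X),\quad XA=XA_0=0. \label{equiv}
\end{equation}
Conversely, (\ref{equiv}) preserves the form (\ref{cons}), with $\bN'=A\bN+A_0\bS$. It carries nontrivial Lax pairs with admissible slopes to pairs of the same kind.

Suppose now that the equation is integrable, with slopes $M_1,M_2,M_3$ normalized as in (\ref{cond}). Modulo $X$ we have $M_i=Y+Z/\lambda_i$, so $M_1-M_2$ is a nonzero multiple of $Z$. Choose the coordinate $y$ so that $(M_1-M_2)y=0$. Then $Zy=0$, and $Yy=M_1y$ is nonzero and independent of $x$. Using $A$ and $\rho$ we can arrange that $Yy=1$ and $Zt=1$, that is,
\[
Y=\partial_y+n\partial_t+f\partial_x,\qquad Z=\partial_t-h\partial_x .
\]
The equation takes the normal form
\begin{eqnarray}
\bS_t&=&\{\bS\times(\bS_y+n\bS_t+f\bS_x)+u\bS\}_x+h\bS_x,\nonumber\\
u_x&=&-\bS\cdot\big(\bS_x\times(\bS_y+n\bS_t)\big), \label{normal}
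\end{eqnarray}
where $n,f,h$ are functions of $x,y,t$.

For this equation the third condition in (\ref{cond}) forces $M=\partial_y+s\partial_t$ with $s=s(y,t)\ne n$, and
\[
\lambda=\frac1{s-n},\qquad g=h-\lambda f .
\]
The last condition, $M\lambda=g_x$, becomes
\begin{equation}
s_y+ss_t=P(s),\qquad P(s):=Yn+(n_t+f_x)(s-n)-h_x(s-n)^2. \label{spec}
\end{equation}
Thus the quadratic polynomial $P=P_0+P_1s+P_2s^2$ takes $x$-independent values at three distinct $x$-independent points. Its coefficients are therefore independent of $x$. Conversely, if they are, every solution $s\ne n$ of (\ref{spec}) gives a nontrivial Lax pair. So \emph{(\ref{normal}) is integrable exactly when $P$ is independent of $x$}. There are two cases.

If $n_x\equiv0$, we choose a new $t$ annihilated by $\partial_y+n\partial_t$ and normalize $Zt=1$ again. Then $n=0$ and $P=f_xs-h_xs^2$. This gives the first family,
\begin{eqnarray}
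\bS_t&=&\{\bS\times(\bS_y+(\alpha x+\alpha_0)\bS_x)+u\bS\}_x+(\gamma x+\gamma_0)\bS_x,\nonumber\\
u_x&=&-\bS\cdot(\bS_x\times\bS_y), \label{I}
\end{eqnarray}
where $\alpha,\alpha_0,\gamma,\gamma_0$ are arbitrary functions of $y$ and $t$.

If $n_x\ne0$, we compare (\ref{spec}) with the Taylor expansion of a given $P$ at $s=n$:
\[
Yn=P(n),\qquad n_t+f_x=P'(n),\qquad h_x=-P_2 .
\]
Use $n,y,t$ as coordinates and put $J=1/n_x=\partial x/\partial n$. The first condition says that $Y=\partial_y+n\partial_t+P(n)\partial_n$. The divergence of $Y$ with respect to $dx\,dy\,dt=J\,dn\,dy\,dt$ is
\[
n_t+f_x=P'(n)+YJ/J,
\]
so the second condition is $YJ=0$. In the new coordinates $JX=\partial_n$ and $JZ=J\partial_t-H\partial_n$, where $H=h+\partial x/\partial t$. The third condition is then $H_n=J_t-P_2J$. These steps can be reversed by setting $x=\int J\,dn$. Renaming $n$ as $x$, we obtain the second family,
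\begin{eqnarray}
J\bS_t&=&\{\bS\times(\bS_y+x\bS_t+P(x)\bS_x)+u\bS\}_x+H\bS_x,\nonumber\\
u_x&=&-\bS\cdot\big(\bS_x\times(\bS_y+x\bS_t)\big). \label{II}
\end{eqnarray}
Here $P_0,P_1,P_2$ are arbitrary functions of $y$ and $t$, and
\begin{equation}
J_y+xJ_t+P(x)J_x=0,\qquad J\ne0,\qquad H_x=J_t-P_2J. \label{JH}
\end{equation}
In other words, $J$ is any nonvanishing first integral of $d^2t/dy^2=P(dt/dy)$, with $x$ in the role of $dt/dy$, and $H$ is found by a quadrature. This completes the classification.

\medskip\noindent{\bf Theorem 2.} {\it Equation (\ref{gen}) is integrable if and only if $\epsilon=1$, $W=0$, and it is equivalent to (\ref{I}) or to (\ref{II}) with (\ref{JH}). In that case every solution $s\neq n$ of (\ref{spec}) gives a nontrivial Lax pair of its normal form (\ref{normal}).}
\medskip

Write $\bv^\sigma=-\frac i2\sum_jv_j\sigma_j$, where $\sigma_j$ are the Pauli matrices. The Lax representation of both families is
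\begin{equation}
\xi_x=\lambda\,\bS^\sigma\xi,\qquad \xi_y+s\xi_t=(\bN+g\bS)^\sigma\xi,\qquad s_y+ss_t=P(s). \label{laxs}
\end{equation}
For (\ref{I}) we have $\lambda=1/s$, $g=h-\lambda f$ and $P=\alpha s-\gamma s^2$. This is the pair of Ref.[7] with $y$-dependent coefficients. For (\ref{II}) we have $\lambda=J/(s-x)$ and $g=H-\lambda P(x)$, so the pole in the spectral parameter moves with $x$.

Equation (\ref{I}) with constant coefficients, $\bS_y=0$ and $u=0$ is Balakrishnan's equation (\ref{Bal}). Equation (\ref{II}) with $P=H=0$ and $J=1$ is (\ref{simple}). More generally, (\ref{normal}) is integrable for $f=h=0$ and an \emph{arbitrary} function $n(x)$, since then $P=0$.

The number three in our definition cannot be lowered. For $n=e^x$, $f=n^2-1$ and $h=-n$ on $x>0$, formula (\ref{spec}) gives $P=e^x(s^2-1)$. By Theorem 1 this equation has nontrivial pairs for exactly two admissible slopes, $s=\pm1$.

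It remains to decide which inhomogeneities can be removed. By (\ref{equiv}), an equivalence preserves the plane fields spanned by $X,Y$ and by $X,Z$. The first is closed under commutators for (\ref{I}). It is not closed for (\ref{II}), where $[X,Y]=\partial_t+P'(x)\partial_x$. So the two families are inequivalent.

Between two equations (\ref{I}), preservation of these planes gives $y'=y'(y)$ and $t'=t'(t)$. The normalizations $Y'y'=Z't'=X'x'=1$ then give $A=1/y'_y$ and $x'_x=1/\rho=t'_t/y'_y$. Computing $\alpha'=X'Y'x'$ and $\gamma'=-X'Z'x'$, we find
\[
\alpha'=\frac1{y'_y}\Big(\alpha-\frac{y'_{yy}}{y'_y}\Big),\qquad
\gamma'=\frac1{t'_t}\Big(\gamma-\frac{t'_{tt}}{t'_t}\Big).
\]
Hence $\alpha_t\,dy\wedge dt$ and $\gamma_y\,dy\wedge dt$ are invariant. If both vanish, we can choose $y'$ and $t'$ so that $\alpha'=\gamma'=0$. A shift of $x'$ by a function of $y,t$ then removes $\alpha_0'$, and $A_0$ removes $\gamma_0'$. Thus we have the following result.

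\medskip\noindent{\bf Theorem 3.} {\it No equation (\ref{II}) is equivalent to an equation (\ref{I}). For (\ref{I}), the two-forms $\alpha_t\,dy\wedge dt$ and $\gamma_y\,dy\wedge dt$ are invariants, and (\ref{I}) is equivalent to the homogeneous M-I equation if and only if both vanish.}
\medskip

In particular, for $\mu_3\neq0$ the equation of Ref.[6] becomes (\ref{MI}) under
\[
x'=e^{\mu_3t}x,\qquad y'=y,\qquad t'=e^{\mu_3t}/\mu_3,\qquad u'=u+\nu_3 .
\]
For $\mu_3=0$ the shift of $u$ suffices. The equation of Ref.[7] is equivalent to (\ref{MI}) exactly when $\mu_1$ is constant, and it always has $\gamma_y=0$. So no equation (\ref{I}) with $\gamma_y\ne0$, and no equation (\ref{II}), is equivalent to an equation of Refs.[6,7].

\section*{4. Darboux transformation}

The dressing method of Zakharov and Mikhailov [13] applies to both families in the normal form (\ref{normal}). Treat $s$ as an independent variable and put $\mathcal M=\partial_y+s\partial_t+P(s)\partial_s$. Then $\mathcal M\lambda=g_x$ identically. Let $F=\lambda\bS^\sigma$ and $G=(\bN+g\bS)^\sigma$. By (\ref{curv}), the operators $\partial_x-F$ and $\mathcal M-G$ commute for all $s$ exactly when (\ref{cons}) holds.

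Let $s_1(y,t)$ be a complex solution of (\ref{spec}) with $\kappa=\mathrm{Im}\,s_1\neq0$, and let $\xi\ne0$ solve (\ref{laxs}) at $s=s_1$. Define the unit vector $\bmm$ and the matrix $D$ by
\[
\Pi=\frac{\xi\xi^\dagger}{\xi^\dagger\xi}=\frac12\Big(I+\sum_jm_j\sigma_j\Big),\qquad D(s)=I-\frac{2i\kappa}{s-\bar s_1}\Pi .
\]
Then $D(s_1)\xi=0$ and $D(s)^{-1}=D(\bar s)^\dagger=I+2i\kappa\Pi/(s-s_1)$. Conjugating the two operators by $D$ replaces $F$ and $G$ by
\[
\tilde F=(D_x+DF)D^{-1},\qquad \tilde G=(\mathcal MD+DG)D^{-1}.
\]
Their residues at $s_1$ vanish. This follows by differentiating $D(s_1)\xi=0$, since $\partial_x$ and $\mathcal M$ are tangent to the hypersurface $s=s_1(y,t)$. Both matrices are anti-Hermitian for real $s$, so they are regular at $\bar s_1$ too.

The only remaining pole is $s=n$. The residues there are $\tilde\bS^\sigma=D(n)\bS^\sigma D(n)^{-1}$ and $-f\tilde\bS^\sigma$. Since $D(n)$ is unitary, $\tilde\bS$ is a unit vector. As $s\to\infty$, $\tilde F$ tends to zero and $\tilde G$ is bounded. Hence $\tilde F=\lambda\tilde\bS^\sigma$, and the traceless part of $\tilde G$ is $(\tilde\bN+g\tilde\bS)^\sigma$ for some real vector $\tilde\bN$. The new operators commute, so $\tilde\bS$ and $\tilde\bN$ satisfy (\ref{cons}). Expanding at $s=\infty$ and using $P_2=-h_x$, we obtain the new solution
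\begin{equation}
\tilde\bS=\bS+2\kappa\,\bmm_x,\qquad
\tilde u=\tilde\bS\cdot\big\{\bN+h(\bS-\tilde\bS)+2(\partial_t+h_x)(\kappa\bmm)\big\}.
\end{equation}
The transformation can be iterated.

As an example, take (\ref{simple}) with $\bS=(0,0,1)$, $u=0$ and $s_1=i$. Then
\[
w=\xi_2/\xi_1=(1+ix)^{-i}\phi(y+it),\qquad
\bmm=\frac{(2\,\mathrm{Re}\,w,\ 2\,\mathrm{Im}\,w,\ 1-|w|^2)}{1+|w|^2},
\]
with $\phi$ an arbitrary holomorphic function. Therefore
\[
\tilde S_3=1-\frac{8|w|^2}{(1+x^2)(1+|w|^2)^2},\qquad |w|=e^{\arctan x}|\phi| .
\]
For $\phi=y+it$ the solution is smooth on $\mathbb R^3$, and $\tilde\bS$ tends to $(0,0,1)$ in every direction.

\section*{5. Geometrical equivalent counterpart}

As in Refs.[3,6], we regard $\bS$ as the unit tangent of a space curve with arc length $x$. Let $\bE=\mathbf e_1+i\mathbf e_2$ be Hasimoto's parallel normal frame [14], with $\mathbf e_2=\bS\times\mathbf e_1$. Put $\psi=\bS_x\cdot\bE$ and $\zeta=\bS_t\cdot\bE$. The frame equations are
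\[
\bE_x=-\psi\bS,\qquad \bE_t=-\zeta\bS+iR\bE,\qquad \bE_y=-(\bS_y\cdot\bE)\bS+i\Omega\bE ,
\]
with real $R$ and $\Omega$. Their compatibility gives
\begin{equation}
\psi_t=\zeta_x+iR\psi,\qquad R_x=\bS\cdot(\bS_x\times\bS_t)=\mathrm{Im}(\bar\psi\zeta), \label{H1}
\end{equation}
and $\Omega_x=\bS\cdot(\bS_x\times\bS_y)$.

The first equation of (\ref{normal}) can be written as
\[
\bS_t=\bS\times(Y\bS_x+n_x\bS_t+f_x\bS_x)+(u+h)\bS_x .
\]
We take its product with $\bE$, using $(\bS\times\bv)\cdot\bE=i\,\bv\cdot\bE$ and
\[
Y\bS_x\cdot\bE=Y\psi-i(\Omega+nR)\psi .
\]
With $v=u+\Omega+nR$, the two equations (\ref{normal}) become
\begin{equation}
(1-in_x)\zeta=i(Y\psi+f_x\psi)+(v+h)\psi,\qquad v_x=n_xR. \label{H2}
\end{equation}
Equations (\ref{H1}) and (\ref{H2}) form a closed system, which is the counterpart of both families.

For the first family $n=0$. Then $v$ depends only on $y,t$ and is removed by a rotation of $\bE$. Eliminating $\zeta$, we obtain the inhomogeneous nonlinear Schr\"odinger equation
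\begin{eqnarray}
&&i\psi_t+\psi_{xy}+(f\psi)_{xx}-i(h\psi)_x+R\psi=0,\nonumber\\
&&R_x=\tfrac12(\partial_y+f\partial_x)|\psi|^2+f_x|\psi|^2,
\end{eqnarray}
where $f=\alpha x+\alpha_0$ and $h=\gamma x+\gamma_0$. For $f=0$ and $h=\mu_3x+\nu_3$ it is the equation of Ref.[6], written for $\bar\psi$.

For (\ref{simple}), equation (\ref{H2}) reads $(1-i)\zeta=i(\psi_y+x\psi_t)+v\psi$ with $v_x=R$. The counterpart then contains both $\psi_{xy}$ and $x\psi_{xt}$.

\section*{6. Summary}

We have found all integrable equations in the class (\ref{gen}). They are the two families (\ref{I}) and (\ref{II}). Three nontrivial Lax pairs with different admissible slopes, of any order and size, force an equation into one of them, and two do not suffice. Both families have a Darboux transformation and a counterpart of nonlinear Schr\"odinger type. The equations that can be reduced to the homogeneous M-I equation are exactly the members of (\ref{I}) with $\alpha_t=\gamma_y=0$.

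The classification is local and concerns linear problems of the form (\ref{lax}). It does not cover the M-VIII, Ishimori and M-IX equations, whose linear problems have matrix coefficients in front of the derivatives. Their inhomogeneous extensions, asked for in Ref.[7], remain to be classified.

\bigskip\noindent{\bf References}
\medskip

[1] L.A. Takhtajan, Phys. Lett. A 64 (1977) 235.

[2] R. Balakrishnan, J. Phys. C 15 (1982) L1305.

[3] R. Myrzakulov, S. Vijayalakshmi, G.N. Nugmanova and M. Lakshmanan, Phys. Lett. A 233 (1997) 391.

[4] S. Li, K. Maruno and D.J. Zhang, arXiv:2610.22753.

[5] H.C. Morris, J. Math. Phys. 17 (1976) 1870.

[6] Z.H. Zhang, M. Deng, W.Z. Zhao and K. Wu, arXiv:nlin/0603069.

[7] K.R. Esmakhanova, G.N. Nugmanova, W.Z. Zhao and K. Wu, arXiv:nlin/0604034.

[8] F. Calogero and A. Degasperis, Nuovo Cimento B 32 (1976) 201; Lett. Nuovo Cimento 22 (1978) 420.

[9] S.P. Burtsev, V.E. Zakharov and A.V. Mikhailov, Theor. Math. Phys. 70 (1987) 227.

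[10] M. Dunajski and S. West, Commun. Math. Phys. 272 (2007) 85.

[11] D.M.J. Calderbank, SIGMA 10 (2014) 035.

[12] M. Marvan, in: Differential Geometry and Its Applications (Opava, 1992), Silesian University, Opava, 1993, p. 103.

[13] V.E. Zakharov and A.V. Mikhailov, Sov. Phys. JETP 47 (1978) 1017.

[14] H. Hasimoto, J. Fluid Mech. 51 (1972) 477.

\end{document}
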